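\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sO}{\mathcal O}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\begin{document}

\title{Finite Flat Covers and the Resolution Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

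\begin{abstract}
We show that a quasi-compact separated algebraic space of characteristic $p$ with the resolution property has a finite flat cover by a scheme. No line bundles are required, and the cover can be taken to be syntomic. For separated Deligne--Mumford stacks with the resolution property over any field, we construct a finite cover by a scheme which carries a sheaf of full support that is flat over the stack.
\end{abstract}

\maketitle

\section{Introduction}

An algebraic stack has the \emph{resolution property} when each of its quasi-coherent sheaves of finite type receives a surjection from a vector bundle. For quasi-compact, quasi-separated stacks with affine stabilizers, Totaro and Gross showed that this is the same as having the form $[W/\GL_r]$ with $W$ quasi-affine (\cite{Tot}, \cite[Theorem A]{Gro}). One of the basic ways to verify the property is to descend it along a finite flat cover, that is, a finite locally free surjection. It is natural to ask whether this method always reduces the problem to schemes.

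\begin{question}\label{q}
Does every quasi-compact separated algebraic space with the resolution property have a finite flat cover by a scheme? What about Deligne--Mumford stacks?
\end{question}

Finite covers by schemes always exist (\cite[16.6]{LMB}, \cite[Theorem 2.7]{EHKV}, \cite[Theorem B]{Ryd}), so the issue is flatness. Kresch and Vistoli \cite{KV} constructed flat covers of separated Deligne--Mumford quotient stacks over a field whose coarse space is quasi-projective. Deshmukh, Hogadi and Mathur generalized this as follows.

\begin{theorem}[{\cite[Corollary 4.5]{DHM}}]\label{dhm}
A quasi-compact global quotient stack with finite diagonal, whose coarse space has an ample line bundle, has a finite flat cover by a scheme.
\end{theorem}

They used it to answer, for normal quasi-excellent stacks, a question of Hall and Rydh \cite[7.4]{HR}, which is the analogue of Question \ref{q} for stacks generated by a single vector bundle. Both constructions cut by hypersurfaces, and so depend on the ample line bundle. In particular they give no information about an algebraic space which is not already a scheme.

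Our main result answers Question \ref{q} for all algebraic spaces of positive characteristic. We say that a scheme has \emph{property $A_n$} if any $n$ of its points lie in an affine open subset.

\begin{theorem}\label{T}
Let $X$ be a quasi-compact separated algebraic space over $\F_p$.
\begin{enumerate}
\item $X$ has the resolution property if and only if there is a finite flat cover $Y\to X$ with $Y$ a scheme having the resolution property.
\item In that case, given $n\geq 1$, one can choose $Y\to X$ syntomic of degree a power of $p$, and $Y$ with property $A_n$.
\end{enumerate}
\end{theorem}

Thus $X$ is the quotient of a scheme by a finite flat equivalence relation. There is no normality or noetherian hypothesis. The theorem applies, for instance, to the quotient of any normal quasi-projective variety of characteristic $p$ by a proper free action of an affine algebraic group, since such quotients have the resolution property \cite{Tho}.

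The method also treats stacks, and characteristic zero, if we allow the flat sheaf on $Y$ to be something other than $\sO_Y$.

\begin{definition}
A finite, finitely presented surjection $\pi\colon Y\to X$ is a \emph{weakly flat cover} if there is a finitely presented $\sO_Y$-module $M$, with support $|Y|$, such that $\pi_*M$ is a vector bundle.
\end{definition}

\begin{theorem}\label{weak}
Let $X$ be a quasi-compact separated Deligne--Mumford stack over a field.
\begin{enumerate}
\item $X$ has the resolution property if and only if there is a weakly flat cover $Y\to X$ with $Y$ a scheme having the resolution property.
\item In that case, given $n\geq 1$, one can choose $Y$ with property $A_n$.
\end{enumerate}
\end{theorem}

When $X$ is smooth, $M$ is a maximal Cohen--Macaulay sheaf on $Y$. We stress that Theorem \ref{weak} does not settle Question \ref{q}. We obtain flat covers by schemes only in characteristic $p$ and only when the stabilizers are trivial. For stacks of finite type over $\F_p$ we obtain a syntomic cover whose coarse space is a scheme (Theorem \ref{main}).

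Here is the strategy in characteristic $p$. We first show that a normal variety acquires property $A_n$ after normalization in a suitable $p$-extension of its function field (Section \ref{affine}). Such covers are rarely flat. Next we use the resolution property to construct a flat cover of $X$ which splits a given Artin--Schreier equation on an \'etale chart (Section \ref{extend}). Iterating gives a tower of flat covers over which all these equations are solved. Its irreducible components need not be normal, so they need not map to the normalizations of the first step. They do, however, admit multivalued maps to them, and the number of values is bounded \emph{independently of the $p$-extension} (Section \ref{count}). We may therefore choose the extension after the bound is known. We finish in Section \ref{proofs} with the following theorem, proved in the excellent case also by Koll\'ar \cite[Corollary 48]{Kol}. An \emph{AF scheme} is one with property $A_n$ for all $n$.

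\begin{theorem}[{\cite[Theorem B]{Gro}}]\label{AF}
Let $S\to M$ be a finite surjection of quasi-compact, quasi-separated algebraic spaces. Then $M$ is an AF scheme if and only if $S$ is.
\end{theorem}

Several ideas are borrowed. Passing to large integral extensions and studying their branches goes back to Artin \cite{Art}, and was pursued for schemes that are not AF by Schr\"oer \cite{Sch2}. Lemma \ref{adjoint} is a case of Deligne's extension by zero for coherent sheaves \cite{Del}. The two constructions in Proposition \ref{solve} are modelled on generating morphisms of $F$-modules \cite{Lyu} and on the use of Clifford modules in \cite{BEH}.

\medskip
\noindent\textbf{Conventions.} From Section \ref{affine} on, $k$ is a prime field and everything lies over $k$. We put
\[
\ell=p,\quad \wp(x)=x^p-x\quad\text{if }k=\F_p,
\qquad\qquad
\ell=2,\quad \wp(x)=x^2\quad\text{if }k=\Q .
\]
An \emph{admissible cover} is a finite syntomic morphism of constant degree a power of $p$ if $k=\F_p$, and a weakly flat cover if $k=\Q$. We use freely that the resolution property ascends along affine morphisms \cite{Gro}.

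\section{First Properties and Examples}

\begin{lemma}\label{basic}
Weakly flat covers are stable under base change and composition. If $\pi\colon Y\to X$ is one, then irreducible components of $Y$ map onto irreducible components of $X$. If $Y$ has the resolution property, so does $X$.
\end{lemma}

\begin{proof}
Base change is clear. If $\pi'\colon Y'\to Y$ and $\pi$ are weakly flat, with sheaves $M'$ and $M$, then $M'\otimes\pi'^*M$ has full support. Its direct image $\pi'_*M'\otimes M$ on $Y$ is flat over $X$, so the composite is weakly flat. The claim on components is going-down for the flat module $M$.

Let $F$ be of finite type on $X$, and choose a surjection $W\to\pi^*F$ from a vector bundle. Then $\pi_*(W\otimes M)$ is a vector bundle surjecting onto $F\otimes\pi_*M$. Tensor with the dual of $\pi_*M$ and compose with evaluation to obtain a surjection onto $F$.
\end{proof}

This proves the `if' directions of Theorems \ref{T}(1) and \ref{weak}(1). The next examples show what cannot be added to their conclusions.

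\begin{example}
The scheme $Y$ must depend on $n$. If one cover worked for all $n$, then by Theorem \ref{AF} the algebraic space $X$ would itself be an AF scheme.
\end{example}

\begin{example}
One cannot ask for an ample family of line bundles on $Y$. Let $X$ be a normal proper surface with trivial Picard group \cite{Sch1}. It has the resolution property \cite{SV}. Suppose that a finite cover of $X$ has an ample family. A component of it dominating $X$ is a proper surface, so it carries a nonzero section of a line bundle with nonempty zero locus. The norm of this section is a nonconstant regular function on $X$, which is absurd.
\end{example}

\begin{example}
Theorem \ref{T}(2) fails for $B(\Z/r)$ if $r>1$ is prime to $p$. Indeed, a stabilizer acts freely on the corresponding geometric fibre of a cover by a scheme. If the cover is flat, the order of the stabilizer divides the degree.
\end{example}

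\section{Affine Neighbourhoods in $\ell$-Extensions}\label{affine}

\begin{proposition}\label{two}
Let $Z$ be a separated normal integral scheme whose function field $K$ has no cyclic extension of degree $\ell$. Then $Z$ is an AF scheme.
\end{proposition}

\begin{proof}
Quasi-affine schemes are AF. By induction on the number of points, it suffices to show that a nonempty affine open $\Spec A$ and a point $z\notin\Spec A$ lie in a quasi-affine open.

Choose an affine neighbourhood $\Spec R$ of $z$. Let $I\subset A$ and $J\subset R$ be the radical ideals of the complements of $\Spec A\cap\Spec R$. Each generates the unit ideal in the ring of this intersection. As $Z$ is separated, that ring is spanned by products of elements of $A$ and $R$. Hence
\[
1=\sum_i c_ir_i,\qquad 0\neq c_i\in I,\quad 0\neq r_i\in J .
\]

\noindent\underline{Step 1}: For nonzero $c\in I$ and $r\in J$, there is $\tau\in R$ with
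\[
c\tau\in I\qquad\text{and}\qquad c(r-\tau)\in JR_z .
\]
Note that $R\subset A[1/c]$, that $A\subset R[1/r]$, and that $r$ vanishes at $z$. Note also that $K$ has no nontrivial Galois extension of $\ell$-power degree.

Suppose $k=\F_p$. Choose $q=p^e$, with $e$ a power of $p$, so large that $c^{q-1}r\in A$ and $cr^{q-1}\in R$. The Galois group of $t^q-t+r$ is contained in the $p$-group $\F_q\rtimes\Z/e$. So its roots lie in $K$, and hence in $R$. Their product is $\pm r$, so some root $\tau$ vanishes at $z$. Since $\tau(1-\tau^{q-1})=r$, we have $\tau\in rR_z$, and therefore
\[
c(r-\tau)=-c\tau^q\in cr^qR_z\subset JR_z .
\]
The element $w=c\tau$ satisfies $w^q=c^{q-1}w-c^qr$. It is thus integral over $A$, so $w\in A$. Then $w^q\in cA$, so $w\in I$.

Suppose $k=\Q$. Choose $N\geq2$ with $cr^{N-1}\in R$, and a power $q$ of $2$ with $c^{q-1}r\in A$. For $1\leq a\leq N$, the polynomial $t^q-(1+ar)$ splits in $R$. Let $\sigma_a$ be its root with value $1$ at $z$. Since this root is simple modulo the maximal ideal of $R_z$,
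\[
\sigma_a\equiv\sum_{m<N}\binom{1/q}{m}a^mr^m \pmod{r^NR_z}.
\]
By Vandermonde, some $\Q$-linear combination $\tau$ of the $\sigma_a$ is congruent to $r$ modulo $r^NR_z$. Then $c(r-\tau)\in JR_z$. Also $(c\sigma_a)^q=c^q+ac^qr\in cA$, so $c\sigma_a\in I$ and $c\tau\in I$.

\medskip
\noindent\underline{Step 2}: Apply Step 1 to each pair $(c_i,r_i)$ and put $f=\sum c_i\tau_i$. Then $f\in I$, and $1-f\in JR[1/u]$ for some $u\in R$ not vanishing at $z$. So $f$ is a regular function on
\[
\Omega=\Spec A\cup\Spec R[1/u].
\]
Its nonvanishing locus lies in $\Spec R$, and that of $1-f$ lies in $\Spec A$. Both loci are therefore quasi-affine. Hence the morphism $f\colon\Omega\to\mathbb A^1$ is quasi-affine, and so is $\Omega$.
\end{proof}

\begin{corollary}\label{Am}
Let $Z$ be a separated normal integral scheme of finite type over $k$, and let $m\geq1$. The normalization $Z'$ of $Z$ in some finite Galois extension of $\ell$-power degree has property $A_m$.
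\end{corollary}

\begin{proof}
Let $Z_\infty$ be the normalization of $Z$ in the maximal Galois pro-$\ell$ extension of its function field. It is AF by Proposition \ref{two}. The topological product $|Z_\infty|^m$ is quasi-compact, and is covered by the sets $V^m$ with $V$ affine open. So finitely many $V$ suffice. They are preimages of affine opens at some finite level $Z'$ \cite[Tag 01Z6]{SP}, and $Z_\infty\to Z'$ is surjective.
\end{proof}

\section{Extending Cyclic Covers}\label{extend}

In this section $X$ is a separated Deligne--Mumford stack of finite type over $k$, and $j\colon U\to X$ is \'etale with $U$ an affine scheme. By Zariski's main theorem \cite[16.5]{LMB}, $j$ factors as an open immersion $U\subset\overline U$ followed by a finite morphism $\pi\colon\overline U\to X$. Let $I$ be an ideal sheaf defining $\overline U\setminus U$.

The graph $\Delta\subset U\times_X\overline U$ of the inclusion is open and closed. For every $m$, its characteristic function is a section
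\[
\delta\in\Gamma(U,j^*\pi_*I^m).
\]
We write $\alpha(\delta)$ for the image of $\delta$ under the pullback to $U$ of a map $\alpha$.

\begin{lemma}\label{adjoint}
Let $G$ be coherent on $X$ and $s\in\Gamma(U,j^*G)$. For $m\gg0$ there is a map $\alpha\colon\pi_*I^m\to G$ with $\alpha(\delta)=s$.
\end{lemma}

\begin{proof}
Let $H$ be the coherent sheaf on $\overline U$ with $\pi_*H=\mathcal Hom(\pi_*\sO_{\overline U},G)$. Then
\[
\varinjlim_m\Hom_X(\pi_*I^m,G)=\varinjlim_m\Hom_{\overline U}(I^m,H)=\Gamma(U,H).
\]
The second equality is Deligne's formula. It holds for stacks because its sheaf version is \'etale local and global sections commute with filtered colimits.

The formation of $H$ commutes with the flat base change $j$. After this base change, $\Delta$ is an open and closed part of the source which maps isomorphically to the base $U$. So evaluation at $\delta$ identifies the pullback of $H$ to $\Delta$, which is $H|_U$, with $j^*G$.
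\end{proof}

\begin{proposition}\label{solve}
Suppose that $X$ has the resolution property, and let $b\in\Gamma(U,\sO)$. There are an admissible cover $Y\to X$ and $w\in\Gamma(U\times_XY,\sO)$ with $\wp(w)=b$.
\end{proposition}

\begin{proof}
Choose a surjection $\varphi\colon W\to\pi_*I$ from a vector bundle of constant rank $r$. Since $U$ is affine, there is $g\in\Gamma(U,j^*W)$ with $\varphi(g)=\delta$.

\medskip
{\sc Case 1:} $k=\F_p$. By Lemma \ref{adjoint}, for some $q=p^e$ with $e\geq 1$ there are maps
\[
\alpha\colon\pi_*I^q\to W,\qquad\beta\colon\pi_*I^q\to\sO_X,
\qquad\text{with}\quad\alpha(\delta)=g,\quad\beta(\delta)=b .
\]
For a local section $x$ of $W$, the power $\varphi(x)^q$ is a section of $\pi_*I^q$. Put
\[
E(x)=x^q-\alpha(\varphi(x)^q)-\beta(\varphi(x)^q)\in\Sym W,
\]
and let $Y\subset\Spec_X\Sym W$ be defined by all the $E(x)$.

The map $E$ is additive, and $E(ax)=a^qE(x)$ for $a\in\sO_X$. In a local basis $x_1,\dots,x_r$ of $W$, therefore, $Y$ is defined by $r$ equations
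\[
x_i^q=\sum_t a_{it}x_t+b_i .
\]
The resulting algebra is free on the monomials with all exponents less than $q$. So $Y\to X$ is finite and syntomic of degree $q^r$. Over $U$ we have $E(g)=g^q-g-b$, because $\delta^q=\delta$. Take $w=g+g^p+\dots+g^{q/p}$.

\medskip
{\sc Case 2:} $k=\Q$. The composite $W\to\pi_*I\to j_*\sO_U$ is a section $f\in\Gamma(U,j^*W^\vee)$. Let $p_1,p_2$ be the projections of $U\times_XU$. The equation $\varphi(g)=\delta$ says that $\langle p_2^*f,p_1^*g\rangle$ is $1$ on the diagonal and $0$ off it. By symmetry the same is true of $\langle p_1^*f,p_2^*g\rangle$.

For $a\in\Gamma(U,\sO)$, let $\kappa_a$ be the endomorphism of $j^*\bigwedge^\bullet W$ given by
\[
\kappa_a(\omega)=g\wedge\omega+a\,\iota_f\omega ,
\]
where $\iota_f$ is contraction. Then $\kappa_a^2=a$, and $p_1^*\kappa_a$ anticommutes with $p_2^*\kappa_a$ off the diagonal. Put $M=\bigwedge^\bullet W\otimes\bigwedge^\bullet W$ and $\theta=\kappa_b\otimes\kappa_1$, using the ordinary tensor product. Then $\theta^2=b$, and $p_1^*\theta$ commutes with $p_2^*\theta$ on all of $U\times_XU$.

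Let $\mathcal C$ be the kernel of
\[
\mathcal End(M)\to j_*j^*\mathcal End(M),\qquad e\mapsto[j^*e,\theta].
\]
It is a coherent subalgebra, and so is its centre $\mathcal A$. Both commute with flat base change. A section of $j^*\mathcal C$ is thus an endomorphism $e$ with $[p_1^*e,p_2^*\theta]=0$. This condition holds for $e=\theta$. Restricted to the diagonal, it shows that every section of $j^*\mathcal C$ commutes with $\theta$. Hence $\theta\in\Gamma(U,j^*\mathcal A)$. As $M$ is a faithful $\mathcal A$-module, $Y=\Spec_X\mathcal A$ is a weakly flat cover, and we take $w=\theta$.
\end{proof}

\section{Counting Branches}\label{count}

\begin{definition}
A $k$-algebra is \emph{$\wp$-closed} if $\wp$ is surjective on every \'etale algebra over it.
\end{definition}

This property passes to localizations and to \'etale algebras. It passes to quotients, since \'etale algebras lift along surjections \cite[Tag 04D1]{SP}. It passes to filtered colimits, and so to perfections in characteristic $p$.

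A finite separable extension of a $\wp$-closed field has no cyclic extension of degree $\ell$. By Cauchy's theorem applied to a Galois closure, \emph{every finite separable extension of a $\wp$-closed field has degree prime to $\ell$}. In particular such a field is infinite.

\begin{lemma}\label{conductor}
Let $O$ be a $\wp$-closed domain, perfect if $k=\F_p$. Let $O\subsetneq O_1\subset\Frac O$ be a finite extension with conductor $\fc$. Then $O_1/\fc$ has a unique minimal prime.
\end{lemma}

\begin{proof}
Let $B$ be a semilocal localization of an \'etale $O$-algebra, and put $B_1=B\otimes_OO_1$. Then $B\subset B_1$, and $\fc B=\fc B_1$ is an ideal of both rings. We denote it again by $\fc$.

\medskip
\noindent\underline{Step 1}: Every locally constant function $\Spec B_1/\fc\to\Z/\ell$ is the sum of one coming from $\Spec B_1$ and one coming from $\Spec B/\fc$.

If $k=\F_p$, such functions are the solutions of $x^p=x$. Lift one to $v\in B_1$. Then $\wp(v)\in\fc\subset B$, so $\wp(v)=\wp(w)$ with $w\in B$. The required functions are $v-w$ and $w\bmod\fc$. If $k=\Q$, such functions are the solutions of $x^2=1$. Since $B_1$ is semilocal, we can lift one to a unit $v$. Then $v^2\in1+\fc$ equals $w^2$ for some $w\in B$, and we use $v/w$ and $w\bmod\fc$.

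\medskip
\noindent\underline{Step 2}: Let $\fq\subset O_1$ be minimal over $\fc$, and let $\fp=\fq\cap O$. Then $\fp$ is minimal over $\fc$, the only prime above it is $\fq$, and $\kappa(\fq)\neq\kappa(\fp)$.

Take $B=O_\fp$. Since $B_1$ is a domain and $B/\fc$ is local, Step 1 shows that $\Spec B_1/\fc$ is connected. In the semilocal ring $B_1/\fc$, the prime $\fq$ is both minimal and maximal. Choose $y\in\fq$ lying in no other maximal ideal, so that $V(y)=\{\fq\}$. Then $xy^t=0$ for some $x\notin\fq$ and some $t$, so $D(x)=\{\fq\}$. Thus $\fq$ is open and closed, and is the only point. This proves the first two assertions.

Suppose $\kappa(\fq)=\kappa(\fp)$. Then any element of $B_1$ is the sum of an element of $B$ and an element $v$ which is nilpotent modulo $\fc$. We have $v^{\ell^t}\in B$ for some $t$. Every element of $B$ is an $\ell$-th power in $B$, and $\ell$-th roots in a domain are unique up to sign. So $v\in B$. Hence $B_1=B$, contradicting $\fc\subset\fp$.

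\medskip
\noindent\underline{Step 3}: Suppose that $\fq_1\neq\fq_2$ are minimal over $\fc$, with images $\fp_1,\fp_2$. Let $O_0$ be the semilocalization of $O$ at $\fp_1$ and $\fp_2$. By Step 2, $\Spec O_0/\fc$ consists of these two distinct closed points.

The fields $\kappa(\fp_i)$ are perfect and infinite. Let $m$ be a common multiple of the degrees $[\kappa(\fq_i):\kappa(\fp_i)]$. For each $i$, there is a monic separable polynomial of degree $m$ over $\kappa(\fp_i)$ which defines a product of copies of $\kappa(\fq_i)$. Lift the two polynomials to one monic $P\in O_0[t]$, and take $B=O_0[t]/(P)$. It is finite \'etale over $O_0$.

Let $a$ be the number of connected components of $\Spec B_1$. Let $b$ and $e$ be the numbers of points of the finite discrete spaces $\Spec B/\fc$ and $\Spec B_1/\fc$. Each connected component of $\Spec B_1$ has a point over $\fq_1$ and a point over $\fq_2$, so $e\geq2a$. The fibre over a point of $\Spec B/\fc$ has the same points as $\Spec(\kappa(\fq_i)\otimes_{\kappa(\fp_i)}\kappa(\fq_i))$ for some $i$, so $e\geq2b$. Hence $e\geq a+b$. But Step 1 gives a linear surjection $\F_\ell^{a+b}\to\F_\ell^{e}$, and the constant functions give a nonzero element of its kernel. This is a contradiction.
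\end{proof}

\begin{proposition}\label{bound}
For $\gamma\geq1$ and $h\geq0$ there is an integer $N(\gamma,h)$ with the following property. Let $O$ be a $\wp$-closed local domain of dimension at most $h$. Let $O\subset O'$ be a finite extension of domains whose residue field extensions, at all primes, have separable degree at most $\gamma$. Then $O'$ has at most $N(\gamma,h)$ maximal ideals.
\end{proposition}

\begin{proof}
Put $N(\gamma,0)=1$ and $N(\gamma,h)=\gamma!\,N(\gamma^\gamma,h-1)$. We use induction on $h$, the case $h=0$ being clear. In characteristic $p$, replace $O$ by its perfection and $O'$ by its compositum with that perfection. This changes neither spectra nor separable degrees. Now all residue fields of $O$ are perfect.

Let $H$ be the Galois group of the Galois closure of $\Frac O'$ over $\Frac O$. Its order is at most $\gamma!$ and is prime to $\ell$, so it is invertible in $O$. Let $O''$ be the ring generated by the conjugates of $O'$, of which there are at most $\gamma$. It is finite over $O$, with residue degrees at most $\gamma^\gamma$.

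The ring $O_1=(O'')^H\subset\Frac O$ is a direct summand of $O''$. So it too is finite over $O$, with residue degrees at most $\gamma^\gamma$. Since $H$ is transitive on the fibres of $\Spec O''\to\Spec O_1$, it suffices to show that $O_1$ has at most $N(\gamma^\gamma,h-1)$ maximal ideals.

This is clear if $O_1=O$. Otherwise the conductor is nonzero and lies in every maximal ideal of $O_1$. By Lemma \ref{conductor}, all these maximal ideals contain a single prime $\fq$ with $\fq\cap O\neq0$. Apply the induction hypothesis to $O/(\fq\cap O)\subset O_1/\fq$.
\end{proof}

\section{Covers by Schemes}\label{proofs}

\begin{theorem}\label{main}
Let $X$ be a separated Deligne--Mumford stack of finite type over $k$ with the resolution property, and let $n\geq1$. There is an admissible cover $Y\to X$ such that the coarse space of $Y$ is a scheme with property $A_n$.
\end{theorem}

\begin{proof}
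Fix an \'etale surjection $U\to X$ with $U$ affine. Let $h=\dim U$, and let $d$ bound the number of points in its geometric fibres. A subscript $U$ denotes base change to $U$.

\medskip
\noindent\underline{Step 1}: There is a tower of admissible covers
\[
X=Y_0\leftarrow Y_1\leftarrow Y_2\leftarrow\cdots
\]
such that $\varinjlim_i\Gamma(Y_{i,U},\sO)$ is $\wp$-closed.

Every finite cover of $X$ has the resolution property, so Proposition \ref{solve} applies at each stage. For each $i$ there are, up to isomorphism, countably many pairs $(B,b)$ with $B$ \'etale over $\Gamma(Y_{i,U},\sO)$ and $b\in B$. By a diagonal enumeration we can build the tower so that, for every such pair, $\wp(w)=b$ is solved after base change to a later stage. Every \'etale algebra over the colimit, and every element of it, comes from a finite stage.

\medskip
\noindent\underline{Step 2}: Give irreducible components their reduced structure. Call a component $T$ of $Y_i$ \emph{good} if there is a finite surjection $S\to T$ from a scheme such that the preimage of any $n$ points lies in an affine open of $S$.

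It suffices to find $i$ such that all components of $Y_i$ are good. Indeed, let $M$ be the coarse space of $Y_i$. Taking a disjoint union over the components gives a finite surjection $S\to M$ with the same property. Given $n$ points of $M$, choose an affine open $V\subset S$ containing their preimage. Let $M'$ be the complement of the image of $S\setminus V$. It is an open neighbourhood of the $n$ points, and its preimage is quasi-affine. By Theorem \ref{AF}, $M'$ is an AF scheme. So $M$ is a scheme with property $A_n$.

Each component of $Y_{i+1}$ maps onto a component of $Y_i$ by Lemma \ref{basic}, and it is good if its image is. By K\"onig's lemma, it is therefore enough to show that every sequence of components
\[
T_0\leftarrow T_1\leftarrow\cdots,\qquad T_i\subset Y_i,
\]
has a good member. Fix such a sequence and put $T=\varprojlim T_i$. The ring $\Gamma(T_U,\sO)$ is a quotient of the ring in Step 1, so it is $\wp$-closed.

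\medskip
\noindent\underline{Step 3}: Choose a finite surjection $Z\to T_0$ from a normal integral scheme \cite[16.6]{LMB}. Let $\gamma$ bound the number of points in its geometric fibres, and put
\[
m=d\,\gamma\,N(\gamma,h).
\]
Now use Corollary \ref{Am} to choose $Z'\to Z$ such that $Z'$ has property $A_{nm}$. Inductively choose integral closed subschemes $S_i\subset T_i\times_{T_0}Z'$ such that $S_i$ maps onto $T_i$ and onto $S_{i-1}$. Their limit $S$ is an integral closed subscheme of $T\times_{T_0}Z'$. We claim that the geometric fibres of $S\to T$ have at most $m$ points.

This can be checked over $U$. The scheme $S_U$ is affine and \'etale over $S$, so it has at most $d$ irreducible components. Let $\Spec O'$ be one of them, and let $O$ be the image of $\Gamma(T_U,\sO)$ in $O'$. Then $O\subset O'$ is a finite extension of domains. The ring $O$ is $\wp$-closed. It is integral over $\Gamma(U,\sO)$, so its dimension is at most $h$.

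Let $s\in\Spec O'$ have images $s_0\in T_U\times_{T_0}Z$ and $t\in T_U$. The separable degree of $\kappa(s_0)/\kappa(t)$ is at most $\gamma$. The residue field extensions of $Z'\to Z$ are normal, and their automorphism groups are $\ell$-groups. So the separable degree of $\kappa(s)/\kappa(s_0)$ is a power of $\ell$. Since $\kappa(t)$ is $\wp$-closed, this degree is $1$.

Thus all residue field extensions of $O\subset O'$ have separable degree at most $\gamma$. By Proposition \ref{bound}, there are at most $N(\gamma,h)$ primes of $O'$ over each prime of $O$. Each of them accounts for at most $\gamma$ geometric points. Summing over the components proves the claim.

\medskip
\noindent\underline{Step 4}: Let $C_i\subset T_{i,U}$ be the constructible set over which the geometric fibres of $S_i\to T_i$ have more than $m$ points. Since $S_{i+1}$ is closed in $S_i\times_{T_i}T_{i+1}$, the set $C_{i+1}$ maps into $C_i$.

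If no $C_i$ is empty, compactness of the constructible topology gives a geometric point of $T_U$ mapping into all of them. The fibres of the $S_i$ over this point form a decreasing sequence of finite sets, each with more than $m$ elements. Their intersection is the fibre of $S$, contradicting Step 3.

So some $C_i$ is empty. Then the preimage in $S_i$ of any $n$ points of $T_i$ has at most $nm$ points. It lies in an affine open, because $S_i$ is finite over $Z'$. Hence $T_i$ is good.
\end{proof}

For Theorem \ref{weak} it remains to remove the stabilizers.

\begin{proposition}\label{stab}
Let $X$ be a separated Deligne--Mumford stack of finite type over $k$ with the resolution property, whose coarse space is a scheme. Then $X$ has a weakly flat cover by a scheme.
\end{proposition}

\begin{proof}
It suffices to find, for each closed point $x$, a weakly flat cover which is an algebraic space over a neighbourhood of $x$. A fibre product of finitely many of these is then an algebraic space. It is finite over the coarse space, so it is a scheme.

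Write $X=[W/\GL_r]$, and let $G\subset\GL_r(\bar k)$ be a geometric stabilizer at $x$, of order $N$. We first find a nonzero representation of $\GL_r$ over $k$ whose restriction to $G$ is free. Write
\[
\prod_{i=1}^r(1+x_i+\dots+x_i^{N-1})=\sum_\mu x^\mu .
\]
This symmetric function vanishes at every tuple of $N$-th roots of unity other than $(1,\dots,1)$. For $\lambda$ sufficiently dominant, Weyl's formula shows that its product with the Weyl character $\chi_\lambda$ is $\sum_\mu\chi_{\lambda+\mu}$. This is the character of a direct sum of Weyl modules. In characteristic $p$ we have $G\subset\GL_r(\F_q)$ for some $q$, and we tensor this sum with the Steinberg module for $q$, which is projective over $\GL_r(\F_q)$. In either case we get a module which is projective over $G$, and whose (Brauer) character vanishes away from the identity. A multiple of it is free. Let $V$ be the associated vector bundle on $X$.

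Let $X^\circ$ be the preimage of an affine neighbourhood of $x$ in the coarse space. By Theorem \ref{dhm} there is a finite flat cover $\rho\colon Z\to X^\circ$ by a scheme, which is necessarily affine. Put $P=\rho_*\sO_Z$. Its geometric fibres are free over the stabilizers, since these act freely on the fibres of $\rho$.

Choose $a,b>0$ such that $V^{\oplus a}$ and $P^{\oplus b}$ have the same rank at $x$. At each of the finitely many $\bar k$-points over $x$, their fibres are equivariantly isomorphic. Such an isomorphism is a section of $(\rho^*V^\vee)^{\oplus ab}$ over a closed subscheme of the affine scheme $Z_{\bar k}$. It therefore lifts to a map $V^{\oplus a}\to P^{\oplus b}$ on $X^\circ_{\bar k}$. A general linear combination of these lifts is an isomorphism at every point over $x$, and it is defined over a finite extension $k'/k$. Restrict scalars and multiply $a$ and $b$ by $[k':k]$. We obtain $V^{\oplus a}\simeq P^{\oplus b}$ on an open neighbourhood $X'$ of $x$.

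Let $\mathcal C\subset\mathcal End(V^{\oplus a})$ be the coherent subalgebra of endomorphisms which are $P$-linear on $X'$, and let $\mathcal A$ be its centre. Then $\mathcal A|_{X'}=P|_{X'}$, and $V^{\oplus a}$ is a faithful $\mathcal A$-module. So $\Spec_X\mathcal A$ is the required cover.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{T} and \ref{weak}}]
By Lemma \ref{basic}, it remains to construct the covers when $X$ has the resolution property. Let $k$ be the prime field. By \cite[Theorems C and D]{Ryd}, $X$ is a limit, with affine transition maps, of separated Deligne--Mumford stacks of finite type over $k$. They can be taken to be algebraic spaces if $X$ is one. As in the proof of \cite[Lemma 3.14]{DHM}, a vector bundle on $X$ with quasi-affine frame bundle descends to one with the same property at some finite level $X_0$. Then $X_0$ has the resolution property.

Both kinds of cover are stable under base change, and a stack which is affine over a scheme with property $A_n$ is again such a scheme. So we may assume $X=X_0$.

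If $X$ is an algebraic space over $\F_p$, the cover given by Theorem \ref{main} is its own coarse space. This proves Theorem \ref{T}. In general, apply Proposition \ref{stab} to the cover given by Theorem \ref{main}. The result is a weakly flat cover of $X$ which is finite over a scheme with property $A_n$. This proves Theorem \ref{weak}. In both cases the cover has the resolution property, because it is affine over $X$.
\end{proof}

The proof of Theorem \ref{main} uses the resolution property only through Proposition \ref{solve}. So a positive answer to the following question would extend Theorem \ref{T}(1) to characteristic zero.

\begin{question}
Let $X$ be a separated algebraic space of finite type over $\Q$ with the resolution property, let $U\to X$ be \'etale with $U$ affine, and let $b\in\Gamma(U,\sO)$. Is there a finite flat cover $Y\to X$ such that $b$ is a square on $U\times_XY$?
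\end{question}

\end{document}
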